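\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem*{claim}{Claim Z}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Prob}{P}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\hs}[1]{\|#1\|_{\rm HS}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\av}{{\bf a}}
\newcommand{\gv}{{\bf g}}
\newcommand{\sv}{{\bf s}}
\newcommand{\uv}{{\bf u}}
\newcommand{\vv}{{\bf v}}
\newcommand{\wv}{{\bf w}}
\newcommand{\xv}{{\bf x}}
\newcommand{\yv}{{\bf y}}
\newcommand{\zv}{{\bf z}}
\newcommand{\xvh}{\hat{\xv}_o}
\newcommand{\xvt}{\tilde{\xv}_o}

\title{A short proof of the recovery guarantee for compressed sensing under speckle noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

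\begin{document}
\maketitle

\begin{abstract}
Zhou, Jalali and Maleki (2021) bounded the error of compression-based maximum likelihood recovery of an $n$-dimensional signal from $m<n/4$ Gaussian measurements under speckle noise. We give a short elementary proof that, for a code of rate $r$ and distortion $\delta$ and any $2\le m<n$, the mean square error is $O\big(\frac nm(\frac{nr}{m}+\delta)\big)$ with high probability. The proof uses two lemmas and Markov's inequality, and needs neither the Hanson--Wright inequality nor singular value estimates. For signals normalized to peak value one, it yields the 2021 theorem, with the same constants and a better probability, whenever $m\ge n/100$. That theorem cannot be proved in its whole stated range: we show that it is false for $12\log n\le m\le n/1000$ and large even $n$. The counterexamples also show that both terms of our bound have the right order.
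\end{abstract}

\section{Introduction}

\subsection{Problem statement}
Synthetic aperture radar, optical coherence tomography and other coherent imaging systems see a scene through speckle, a noise that multiplies each pixel by its own random factor. Zhou, Jalali and Maleki \cite{ZJM} asked whether a structured signal $\xv_o\in\mathbb{R}^n$ can be recovered when it is also undersampled, that is, from
\begin{equation}\label{eq:model}
\yv=AX_o\wv,\qquad X_o=\diag(\xv_o).
\end{equation}
Here $A\in\mathbb{R}^{m\times n}$, with $m<n$, is known and has i.i.d.\ $\Nc(0,1)$ entries, and $\wv\sim\Nc(0,\sigma_w^2I_n)$ is independent of $A$. Their main theorem bounds the error of maximum likelihood (ML) estimation over the codebook of a lossy compression code. We consider three questions about it:
\begin{enumerate}
\item How simply can such a bound be proved?
\item For which $m$ and $n$ is the stated bound true?
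\item What is the correct dependence on the rate and the distortion?
\end{enumerate}
Our main result, Theorem~\ref{thm:main}, has a self-contained proof of about a page. It implies the theorem of \cite{ZJM} (read at peak value one) for $m\ge n/100$. It does not imply that theorem for all $m<n/4$, and no correct argument can, because the theorem as printed in 2021 is false at small sampling ratios. In that range Theorem~\ref{thm:main} is the best replacement up to constant factors, for signals of bounded dynamic range.

\subsection{Related work}
The proof in \cite{ZJM} compares the likelihood with its expectation. It uses six lemmas and the Hanson--Wright inequality, and intersects five high-probability events. The authors published a correction \cite{ZJMcorr}, whose text we have not been able to consult. As described in \cite{CJMMJ}, it gives an error of order $\sqrt{k\log n/m}$ for signals of effective dimension $k$, when $m$ and $n$ are of the same order. Remark~\ref{rem:rates} recovers that bound. We claim no priority for noticing that the 2021 version needs repair.

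Later work allows several looks at the same scene; we quote its rates for one look. Chen et al.\ \cite{CHMMJ} obtained the leading term $\frac nm\sqrt{k\log n/m}$, and this was sharpened to $nk\log n/m^2$ in \cite{CJMMJ}. Xing, Jana and Maleki \cite{XJM} showed that $nk\log n/m^2$ is the minimax rate. Recently, Chen et al.\ \cite{CYLJM} attained it by preconditioned gradient descent, after proving two uniform concentration bounds for $A$. So the order of our first error term is known, and those papers treat more general models than ours. To our knowledge, all the earlier proofs rest on concentration estimates for $A$ and for quadratic forms in the noise. What we add is a proof without these estimates, with explicit constants, and the sharp factor $n/m$ in front of the distortion.

The individual devices are not new. Applying Markov's inequality to a sum of square roots of likelihood ratios is the classical Bhattacharyya argument, used for density estimation by Barron and Cover \cite{BC} and Zhang \cite{Zhang}. The treatment of a U-statistic as an average of independent sums is Hoeffding's \cite{Hoeffding}. We recall the reduction of $\hs{ADA^T}^2$ to its off-diagonal terms from \cite{CHMMJ}, where it is followed by decoupling. Comparing a random subspace with a Gaussian matrix through Jensen's inequality is in the spirit of Tropp \cite{Tropp}. Our first lower bound uses Assouad's method \cite{Tsybakov}, and is an elementary counterpart of the lower bound in \cite{XJM}.

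\subsection{Notations and definitions}
We write $\|\cdot\|$ for the Euclidean norm, $\hs{\cdot}$ for the Hilbert--Schmidt norm, and $\preceq$ for the positive semidefinite order. For a vector $\xv$, we put $X=\diag(\xv)$, and $\xv^2$ is its entrywise square. The all-ones vector is ${\bf 1}$, and logarithms are natural.

\subsection{Paper organization}
Section~\ref{sec:setup} recalls the estimator and the statement made in \cite{ZJM}. Section~\ref{sec:results} gives our results, Section~\ref{sec:proofs} proves them, and Section~\ref{sec:conc} concludes. The proof of the main theorem is contained in Sections~\ref{sec:prelim} and~\ref{sec:mainproof}.

\section{Structured signals and ML recovery}\label{sec:setup}

Fix $0<x_{\min}\le x_{\max}$, and let $\Qc\subset[x_{\min},x_{\max}]^n$ be a class of signals. A code of rate $r$ and distortion $\delta$ provides a codebook $\Cc_r\subset[x_{\min},x_{\max}]^n$ with $|\Cc_r|\le2^{nr}$, such that each $\xv_o\in\Qc$ has a codeword $\xvt$ with $\|\xv_o-\xvt\|^2\le n\delta$. The ML estimate is any
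\begin{equation}\label{eq:ML}
\xvh\in\operatorname*{argmin}_{\xv\in\Cc_r}\Big[\log\det(AX^2A^T)+\frac1{\sigma_w^2}\yv^T(AX^2A^T)^{-1}\yv\Big].
\end{equation}
Throughout, $\xv_o\in\Qc$ is fixed, and probabilities refer to $A$ and $\wv$. The Gaussian law of $A$ and the bounds on the codewords are implicit in the theorem of \cite{ZJM}; its proof uses both.

Put $\alpha=x_{\max}/x_{\min}$. For $m<n/4$, put $\gamma=\Big(\frac{1+2\sqrt{m/n}}{1-2\sqrt{m/n}}\Big)^2$ and
\[
\rho_1=4\sqrt2\,\alpha^8\gamma^5(1+2\alpha^2\gamma)^2\big(1+2\sqrt{m/n}\big)^2,\qquad
\rho_2=(1+2\alpha^2\gamma)^2\gamma^7\alpha^{14}.
\]
The main theorem of \cite{ZJM} is the following assertion.

\begin{claim}
If $m<n/4$ and $\epsilon>0$, then
\begin{equation}\label{eq:Z}
\frac1n\|\xv_o-\xvh\|^2\le\rho_1x_{\max}^2\sqrt{\frac{(1+\epsilon)nr}{m}}+\rho_2\delta
\end{equation}
with probability greater than $1-ne^{-0.09m}-ne^{-0.84m}-2^{1-\epsilon nr}-2e^{-m/2}$.
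\end{claim}

\begin{remark}
In \cite{ZJM}, the factor $x_{\max}^2$ is printed on the second term instead of the first. The two versions agree when $x_{\max}=1$. Version \eqref{eq:Z} does not depend on the choice of units, and it is the form given by the last display of the proof in \cite{ZJM}. Without a normalization, the printed version fails at every fixed ratio $m/n$. To see this, take $nr=1$, $\epsilon=5$, a constant signal, and a single, different, constant codeword, so that the error equals $\delta>0$. Choose units in which $\rho_2x_{\max}^2\le1/2$, and let $m\to\infty$.
\end{remark}

\section{Recovery guarantees under speckle noise}\label{sec:results}

\subsection{Main theoretical result}

\begin{theorem}\label{thm:main}
Let $2\le m<n$ and $\epsilon>0$. With probability at least $1-2^{1-\epsilon nr}$,
\begin{equation}\label{eq:main}
\frac1n\|\xv_o-\xvh\|^2\le\frac{28\,n}{m}\Big(\alpha^4x_{\max}^2\frac{(1+\epsilon)nr}{m}+\alpha^{10}\delta\Big).
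\end{equation}
\end{theorem}

\begin{corollary}\label{cor:true}
Claim Z is true whenever $28\alpha^{10}n/m\le\rho_2$. In particular, it is true for all $n/100\le m<n/4$.
\end{corollary}

\begin{remark}\label{rem:rates}
The error never exceeds $x_{\max}^2$, so \eqref{eq:main} remains true with $(1+\epsilon)nr/m$ replaced by its square root. Thus, at every sampling ratio, \eqref{eq:Z} holds with $28\alpha^4n/m$ and $28\alpha^{10}n/m$ in place of $\rho_1$ and $\rho_2$. For the example in \cite{ZJM}, where $nr=2k\log n$ and $\delta=1/n$, the bound \eqref{eq:main} itself is $O(nk\log n/m^2)$. This is the minimax rate of \cite{XJM}.
\end{remark}

\subsection{Sharpness}
The factor $n/m$ in \eqref{eq:main} is needed on both terms.

\begin{theorem}\label{thm:lower}
\begin{enumerate}
\item[(i)] Let $m<n$, and let $n$ be a multiple of $2k$. There is a class $\Qc=\Cc_r$ with $nr=k$, $\delta=0$ and $[x_{\min}^2,x_{\max}^2]=[\frac12,\frac32]$ that has the following property. For every estimator with values in $\Cc_r$, there is an $\xv_o\in\Qc$ whose mean square error is at least $\frac1{200}\min(1,nk/m^2)$ with probability at least $1/10$.
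\item[(ii)] Let $n$ be even and $1000\sqrt n\le m\le n/9$. There are a class, a code with $nr=1$ and $[x_{\min}^2,x_{\max}^2]=[0.99,1.01]$, and a signal $\xv_o$ such that, with probability at least $1/3$, the ML estimate satisfies
\[
\frac1n\|\xv_o-\xvh\|^2\ge\frac{n}{10m}\,\delta\ge2\cdot10^{-5}.
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:false}
For all sufficiently large even $n$ and all $12\log n\le m\le n/1000$, Claim Z is false, even for $x_{\max}=1$.
\end{corollary}

\begin{remark}
The fifth lemma of \cite{ZJM} uses $\hs{BC}\ge\sigma_{\min}(C)\hs{B}$ for an $n\times m$ matrix $C$, and this inequality fails when $n>m$. In effect it gives $\hs{ADA^T}^2$ the size $nm\hs{D}^2$. For diagonal $D$ of trace zero, the true mean is $m(m+1)\hs{D}^2$; see Section~\ref{sec:lowerproof}. This accounts for the missing factor $n/m$.
\end{remark}

\section{Proofs}\label{sec:proofs}

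\subsection{Preliminaries}\label{sec:prelim}
The first lemma averages over the speckle, and the second averages over the measurement matrix.

\begin{lemma}\label{lem:gauss}
Let $p$ and $q$ be the densities of $\Nc(0,S)$ and $\Nc(0,T)$, let $t\in\mathbb{R}$, and put $M_s=sS+(1-s)T$. Suppose that $c_-I\preceq M_s\preceq c_+I$ for $s\in\{0,1,t\}$, where $c_->0$. Then, for some $c\in[c_-,c_+]$,
\[
\int p^{1-t}q^t=\exp\Big(-\frac{t(1-t)}{4c^2}\hs{S-T}^2\Big).
\]
\end{lemma}

\begin{proof}
The matrix $(1-t)S^{-1}+tT^{-1}=S^{-1}M_tT^{-1}$ is positive definite, as one sees by diagonalizing $S$ and $T$ by a common congruence. With $g(s)=\log\det M_s$, the Gaussian integral gives
\[
\log\int p^{1-t}q^t=\tfrac12\big[tg(1)+(1-t)g(0)-g(t)\big]=\tfrac14\,t(1-t)\,g''(\xi).
\]
The second equality is the error formula for linear interpolation, with $\xi$ in the convex hull of $\{0,1,t\}$. The eigenvalues $\lambda_i$ of $M_\xi$ lie in $[c_-,c_+]$. In an orthonormal eigenbasis of $M_\xi$,
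\[
g''(\xi)=-\Tr\big[(M_\xi^{-1}(S-T))^2\big]=-\sum_{i,j}\frac{(S-T)_{ij}^2}{\lambda_i\lambda_j}.\qedhere
\]
\end{proof}

Put $W=AA^T$ and $V=W^{-1/2}A$, so that $VV^T=I_m$. The matrices $W$ and $V$ are independent. Indeed, multiplying $A$ on the right by an independent Haar orthogonal matrix preserves its law, leaves $W$ unchanged, and makes $V$ uniformly distributed whatever $A$ was.

\begin{lemma}\label{lem:proj}
Let $2\le m<n$, let $D=\diag(d_1,\ldots,d_n)$ with all $|d_i|\le1$, and put $K=VDV^T$. Then
\begin{align}
\E\exp\Big(-\frac1{16}\hs{K}^2\Big)&\le\exp\Big(-\frac{m^2}{96n^2}\hs{D}^2\Big),\label{eq:low}\\
\E\exp\Big(\frac\tau2\hs{K}^2\Big)&\le\Big(1-\frac\tau n\hs{D}^2\Big)^{-m/2}\qquad\text{if }\tau\ge0\text{ and }\tau\hs{D}^2<n.\label{eq:up}
\end{align}
\end{lemma}

\begin{proof}
Assume $D\ne0$. Since $\E W=nI_m$, we have $\hs{K}^2\le\hs{VD}^2=\frac1n\E[\hs{AD}^2\mid V]$. By Jensen's inequality, the left side of \eqref{eq:up} is at most
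\[
\E\exp\Big(\frac{\tau}{2n}\hs{AD}^2\Big)=\prod_i\Big(1-\frac{\tau d_i^2}{n}\Big)^{-m/2}\le\Big(1-\frac\tau n\hs{D}^2\Big)^{-m/2}.
\]

We turn to \eqref{eq:low}. Write $W=\sum_{i=1}^n\gv_i\gv_i^T$, where the $\gv_i$ are the columns of $A$. For a fixed symmetric matrix $B$,
\begin{equation}\label{eq:wishart}
\E\Tr(WBWB)=\sum_{i,j}\E(\gv_i^TB\gv_j)^2=n(n+1)\hs{B}^2+n(\Tr B)^2.
\end{equation}
Now $\hs{ADA^T}^2=\Tr(WKWK)$ and $(\Tr K)^2\le m\hs{K}^2$. Hence $\E[\hs{ADA^T}^2\mid V]\le2n^2\hs{K}^2$. Let $\av_1,\ldots,\av_m$ be the rows of $A$, and define
\[
h_{ij}=\frac{(\av_i^TD\av_j)^2}{\hs{D}^2},\qquad U=\frac1{m(m-1)}\sum_{i\ne j}h_{ij},\qquad\mu=\frac{m(m-1)}{32n^2}\hs{D}^2.
\]
Discarding the diagonal of $ADA^T$ gives $\frac1{16}\hs{K}^2\ge\E[\mu U\mid V]$. By Jensen's inequality, the left side of \eqref{eq:low} is at most $\E e^{-\mu U}$.

Given $\av_2$, the variable $\av_1^TD\av_2$ is $\Nc(0,\|D\av_2\|^2)$. So $\E h_{12}=1$ and $\E h_{12}^2=3\E\|D\av_2\|^4/\hs{D}^4\le9$. Let $\ell=\lfloor m/2\rfloor$. Then $U$ is the average, over all permutations $\pi$ of the rows, of $\frac1\ell\sum_{j=1}^\ell h_{\pi(2j-1),\pi(2j)}$, and each of these sums has independent terms. Convexity and the inequality $e^{-u}\le1-u+u^2/2$ for $u\ge0$ give
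\[
\E e^{-\mu U}\le\big(\E e^{-\mu h_{12}/\ell}\big)^\ell\le\exp\Big(-\mu+\frac{9\mu^2}{2\ell}\Big)\le e^{-2\mu/3}.
\]
The last step uses $\mu/\ell\le m\hs{D}^2/(16n^2)\le1/16$. Since $m-1\ge m/2$, this proves \eqref{eq:low}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:mainproof}
Rescale so that $x_{\max}=\sigma_w=1$. The error is then at most $1$, so we may assume $28\alpha^{10}\delta\le1$. Put $\theta=\alpha^{-2}$ and $S_\xv=VX^2V^T$, so that $\theta I\preceq S_\xv\preceq I$. Let $p_\xv$ be the density of $\Nc(0,S_\xv)$. Given $A$, the vector $\zv=W^{-1/2}\yv$ has density $p_{\xv_o}$. The objective in \eqref{eq:ML} equals $-2\log p_\xv(\zv)$ plus a term that does not involve $\xv$. Thus $\xvh$ maximizes
\[
L(\xv)=p_\xv(\zv)/p_{\xv_o}(\zv)
\]
over $\Cc_r$. We apply the lemmas with $S=S_{\xv_o}$, $T=S_\xv$ and $D=X^2-X_o^2$. With these choices,
\[
\E[L(\xv)^t\mid A]=\int p_{\xv_o}^{1-t}p_\xv^t,\qquad T-S=K,\qquad4\theta\|\xv-\xv_o\|^2\le\hs{D}^2\le4\|\xv-\xv_o\|^2.
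\]

First take $t=1/2$ and $c_+=1$. Lemma~\ref{lem:gauss} and \eqref{eq:low} give, for every codeword $\xv$,
\begin{equation}\label{eq:first}
\E L(\xv)^{1/2}\le e^{-\kappa\|\xv-\xv_o\|^2},\qquad\text{where }\kappa=\frac{m^2}{24\alpha^2n^2}.
\end{equation}

Next take $\xv=\xvt$ and $t=-\theta$. Since $(1+\theta)T-\theta S\succeq\theta^2I$, we may take $c_-=\theta^2$, and then $\theta(1+\theta)/(4c^2)\le\alpha^6/2$. Lemma~\ref{lem:gauss} and \eqref{eq:up} give
\begin{equation}\label{eq:second}
\E L(\xvt)^{-\theta}\le(1-4\alpha^6\delta)^{-m/2}\le e^{7\alpha^6m\delta/3},
\end{equation}
because $4\alpha^6\delta\le1/7$ and $-\log(1-u)\le7u/6$ on $[0,1/7]$.

By \eqref{eq:first}, \eqref{eq:second} and Markov's inequality, with probability at least $1-2\cdot2^{-\epsilon nr}$ we have both
\[
\sum_{\xv\in\Cc_r}L(\xv)^{1/2}e^{\kappa\|\xv-\xv_o\|^2}\le2^{(1+\epsilon)nr}
\qquad\text{and}\qquad
L(\xvt)^{-\theta}\le2^{\epsilon nr}e^{7\alpha^6m\delta/3}.
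\]
Keep only the term $\xv=\xvh$ of the sum, and use $L(\xvh)\ge L(\xvt)$. This gives
\[
\kappa\|\xvh-\xv_o\|^2\le(1+\epsilon)nr\log2+\frac{\alpha^2}{2}\Big(\epsilon nr\log2+\frac73\alpha^6m\delta\Big)\le\frac76\Big(\alpha^2(1+\epsilon)nr+\alpha^8m\delta\Big),
\]
since $\frac32\log2<\frac76$. Dividing by $\kappa n$ yields \eqref{eq:main}.\qed

\subsection{Proof of Corollary \ref{cor:true}}
For $m=1$ the probability in Claim Z is negative, so let $m\ge2$. That probability is smaller than the one in Theorem~\ref{thm:main}. Put $R=(1+\epsilon)nr/m$. If $\rho_1\sqrt R\ge1$, then \eqref{eq:Z} holds trivially. Otherwise, the hypothesis and the inequality $\rho_2\le\rho_1^2$ give
\[
28\alpha^4\frac nmR\le\rho_1^2R\le\rho_1\sqrt R\qquad\text{and}\qquad28\alpha^{10}\frac nm\delta\le\rho_2\delta,
\]
so \eqref{eq:main} implies \eqref{eq:Z}. Finally, if $m\ge n/100$, then $\gamma\ge9/4$, and
\[
\rho_2\ge(11/2)^2(9/4)^7\alpha^{14}>8000\,\alpha^{14}>28\alpha^{10}n/m.
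\]
This is the hypothesis of the corollary.\qed

\subsection{Proof of Theorem \ref{thm:lower}}\label{sec:lowerproof}
Take $\sigma_w=1$, and keep the notation $S_\xv$, $p_\xv$, $\zv$ and $L$. Let $D$ be diagonal with $\Tr D=0$. Applying \eqref{eq:wishart} to $A^T$ in place of $A$ gives $\E\hs{ADA^T}^2=m(m+1)\hs{D}^2$. Applying it to $A$, conditionally on $V$, gives $\E\hs{ADA^T}^2\ge n(n+1)\E\hs{VDV^T}^2$. Hence
\begin{equation}\label{eq:traceless}
\E\hs{VDV^T}^2\le\frac{m(m+1)}{n^2}\hs{D}^2\qquad\text{when }\Tr D=0.
\end{equation}

\emph{Part (i).} Split the coordinates into $k$ equal blocks. Let $\sv_j$ equal $+1$ on half of block $j$, $-1$ on the other half, and $0$ elsewhere. Put $b=\frac12\min(1,\sqrt{nk}/m)$, and let $\Qc=\Cc_r$ consist of the positive vectors $\xv_\omega$ with
\[
\xv_\omega^2={\bf 1}+b\sum_{j=1}^k\omega_j\sv_j,\qquad\omega\in\{0,1\}^k.
\]
Suppose that $\omega$ and $\omega'$ differ in one bit. Let $p,q$ be the corresponding densities of $\zv$ given $A$, and let $K=S_{\xv_\omega}-S_{\xv_{\omega'}}$. By \eqref{eq:traceless}, $\E\hs{K}^2\le2m^2b^2/(nk)\le1/2$. Given $A$, the two error probabilities of any test between $\omega$ and $\omega'$ sum to at least
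\[
\int\min(p,q)\ge\frac12\Big(\int\sqrt{pq}\Big)^2\ge\frac12e^{-\hs{K}^2/2}.
\]
Here we used the Cauchy--Schwarz inequality with $\int\max(p,q)\le2$, and then Lemma~\ref{lem:gauss} with $t=c_-=1/2$. By Jensen's inequality, the average over $A$ is at least $\frac12e^{-1/4}>0.38$.

So, for uniformly random $\omega$, any estimator gets each bit wrong with probability greater than $0.19$. The fraction $F$ of wrong bits satisfies $0.19<\E F\le0.1+0.9\Prob(F\ge0.1)$. Hence $\Prob(F\ge0.1)\ge0.1$, and the same holds for some fixed $\omega$. Since $(\sqrt{1\pm b}-1)^2\ge b^2/5$, the mean square error on this event is at least $b^2/50$.

\emph{Part (ii).} Let $\sv\in\{\pm1\}^n$ have zero sum. Put $b=1/100$ and $\beta=3b\sqrt{m/n}\le b$. Define positive vectors by
\[
\xv_o={\bf 1},\qquad\uv^2=(1-\beta){\bf 1},\qquad\vv^2={\bf 1}+b\sv.
\]
Take $\Qc=\{\xv_o,\uv,\vv\}$ and $\Cc_r=\{\uv,\vv\}$, with $\xv_o$ encoded as $\uv$. The distortion $\delta=(1-\sqrt{1-\beta})^2$ lies between $\beta^2/4$ and $\beta^2/(4(1-b))$. Therefore
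\[
\frac1n\|\vv-\xv_o\|^2\ge\frac{b^2}{4(1+b)}\ge\frac{1-b}{1+b}\cdot\frac{n}{9m}\,\delta\ge\frac{n}{10m}\,\delta\ge\frac{9b^2}{40}>2\cdot10^{-5}.
\]
It remains to show that $\xvh=\vv$ with probability at least $1/3$.

Let $K=S_\vv-I$. By \eqref{eq:traceless}, $\E\hs{K}^2\le(m+1)\beta^2/9\le m\beta^2/8$. So $\hs{K}^2\le m\beta^2/4$ with probability at least $1/2$. Fix such an $A$. Apply Lemma~\ref{lem:gauss} to $\uv$ with $t=1/2$ and $c_+=1$, and to $\vv$ with $t=-1/2$ and $c_-=1-3b/2$. We obtain
\[
\E[L(\uv)^{1/2}\mid A]\le e^{-m\beta^2/16},\qquad\E[L(\vv)^{-1/2}\mid A]\le e^{\hs{K}^2/5}\le e^{m\beta^2/20}.
\]
The Markov and Cauchy--Schwarz inequalities now give
\[
\Prob\big(L(\uv)\ge L(\vv)\mid A\big)\le\E\big[L(\uv)^{1/4}L(\vv)^{-1/4}\mid A\big]\le e^{-m\beta^2/160}<\frac13,
\]
because $m\beta^2=9b^2m^2/n\ge900$. Thus $\Prob(\xvh=\vv)\ge\frac12\cdot\frac23=\frac13$.\qed

\subsection{Proof of Corollary \ref{cor:false}}
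Take $nr=1$ and $\epsilon=5$, and let $n\to\infty$. Uniformly over the stated range of $m$, Claim Z allows a failure probability of $1/16+o(1)$, which is eventually less than $1/10$. In both examples of Theorem~\ref{thm:lower}, $\rho_1$ and $x_{\max}$ are bounded, so the first term of \eqref{eq:Z} is $o(1)$.

If $m\le1000\sqrt n$, use part (i) with $k=1$. The right side of \eqref{eq:Z} is $o(1)$, but the error is at least $10^{-6}/200$ with probability at least $1/10$.

If $m>1000\sqrt n$, use part (ii). Since $m/n\le10^{-3}$ and $\alpha^2=101/99$, we have $\alpha^2\gamma<1.315$, and so
\[
\rho_2=(1+2\alpha^2\gamma)^2(\alpha^2\gamma)^7<90\le0.9\cdot\frac{n}{10m}.
\]
With probability at least $1/3$, the error therefore exceeds $\rho_2\delta$ by at least $2\cdot10^{-6}$.

In both cases Claim Z fails. It is invariant under rescaling, so the examples may be normalized to $x_{\max}=1$.\qed

\section{Conclusions}\label{sec:conc}
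Two moments of the likelihood ratio, one positive and one negative, suffice to analyze compression-based ML recovery under speckle noise. For bounded dynamic range they give an error of order $\frac nm(\frac{nr}{m}+\delta)$, and neither term can be improved. The guarantee stated in \cite{ZJM} follows, with its original constants, for $m\ge n/100$. For large even $n$ it is false for $12\log n\le m\le n/1000$. We have not located the exact sampling ratio between $1/1000$ and $1/100$ at which those particular constants cease to be valid.

\begin{thebibliography}{11}

\bibitem{ZJM}
W.~Zhou, S.~Jalali, and A.~Maleki.
\newblock Compressed sensing in the presence of speckle noise.
\newblock arXiv:2108.00329, August 2021. Journal version in {\em IEEE Trans. Inform. Theory}, 2022. All references here are to the 2021 version.

\bibitem{ZJMcorr}
W.~Zhou, S.~Jalali, and A.~Maleki.
\newblock Corrections to ``Compressed sensing in the presence of speckle noise''.
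\newblock {\em IEEE Trans. Inform. Theory}, 2024.

\bibitem{CJMMJ}
X.~Chen, S.~Jana, C.~A. Metzler, A.~Maleki, and S.~Jalali.
\newblock Multilook coherent imaging: Theoretical guarantees and algorithms.
\newblock arXiv:2505.23594, 2025.

\bibitem{CHMMJ}
X.~Chen, Z.~Hou, C.~A. Metzler, A.~Maleki, and S.~Jalali.
\newblock Bagged deep image prior for recovering images in the presence of speckle noise.
\newblock In {\em Proc. Int. Conf. on Machine Learning}, 2024. arXiv:2402.15635.

\bibitem{XJM}
H.~Xing, S.~Jana, and A.~Maleki.
\newblock Minimax analysis of estimation problems in coherent imaging.
\newblock arXiv:2508.18503, 2025.

\bibitem{CYLJM}
J.~Chen, H.~Yang, S.~Liu, S.~Jalali, and A.~Maleki.
\newblock Minimax optimal coherent imaging via preconditioned gradient descent.
\newblock arXiv:2612.14341, 2026.

\bibitem{BC}
A.~R. Barron and T.~M. Cover.
\newblock Minimum complexity density estimation.
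\newblock {\em IEEE Trans. Inform. Theory}, 37(4):1034--1054, 1991.

\bibitem{Zhang}
T.~Zhang.
\newblock From $\epsilon$-entropy to KL-entropy: Analysis of minimum information complexity density estimation.
\newblock {\em Ann. Statist.}, 34(5):2180--2210, 2006.

\bibitem{Hoeffding}
W.~Hoeffding.
\newblock Probability inequalities for sums of bounded random variables.
\newblock {\em J. Amer. Statist. Assoc.}, 58(301):13--30, 1963.

\bibitem{Tropp}
J.~A. Tropp.
\newblock A comparison principle for functions of a uniformly random subspace.
\newblock {\em Probab. Theory Related Fields}, 153:759--769, 2012.

\bibitem{Tsybakov}
A.~B. Tsybakov.
\newblock {\em Introduction to Nonparametric Estimation}.
\newblock Springer, 2009.

\end{thebibliography}
\end{document}
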